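\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\HH}{\mathbb{H}^1}
\newcommand{\Per}{\mathcal{P}_\phi}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Regular sub-Finsler isoperimetric sets in $\mathbb H^1$]{A short proof of the classification of regular sub-Finsler isoperimetric sets in $\mathbb H^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Franceschi, Monti, Righini, and Sigalotti: if a planar norm $\phi$ and its dual are of class $\C^2$, then every $\C^2$ isoperimetric set for the associated perimeter in the Heisenberg group is a $\phi$-bubble. The proof needs no structure theory for the characteristic set. We start from a closed curve along which the boundary is vertical, and we follow the horizontal foliation in both directions. Each leaf ends where a $\phi$-circle meets a line, and the first variation forces the two ends to move along the circle at the same rate. On a compact surface this leaves only the bubble.
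\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be a norm in $\R^2$, with unit circle $C_\phi=\{\phi=1\}$ and dual norm
\[
\phi^*(w)=\max_{v\in C_\phi}\langle w,v\rangle .
\]
By Wulff's theorem, the planar sets of given area that minimize the integral of $\phi^*$ of the unit normal along the boundary are bounded by translated and dilated copies of $C_\phi$. This paper concerns the corresponding problem in the Heisenberg group $\HH$, that is, $\R^2\times\R$ with the product
\[
(\xi,z)*(\xi',z')=\big(\xi+\xi',\,z+z'+\tfrac12\,\xi\wedge\xi'\big).
\]
Here $\xi=(x,y)$, $\xi'=(x',y')$, and $\xi\wedge\xi'=xy'-x'y$. A left-invariant frame is
\[
X=\partial_x-\tfrac y2\,\partial_z,\qquad Y=\partial_y+\tfrac x2\,\partial_z,\qquad Z=\partial_z,
\]
and linear combinations of $X$ and $Y$ are called \emph{horizontal}. The \emph{$\phi$-perimeter} of a measurable set $E\subset\HH$ is
\[
\Per(E)=\sup\Big\{\int_E (XV_1+YV_2)\,dp : V\in \C_c^\infty(\HH;\R^2),\ \phi(V)\le1\Big\}.
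\]
Both $\Per$ and the Lebesgue measure $|\cdot|$ are left-invariant. Under the dilations $(\xi,z)\mapsto(\lambda\xi,\lambda^2z)$ they are homogeneous of degree $3$ and $4$, respectively. A set $E$ with $0<|E|<\infty$ is \emph{$\phi$-isoperimetric} if it has the least $\phi$-perimeter among sets of measure $|E|$.

Consider the horizontal curves that start at the origin and whose projection on the plane runs once anti-clockwise around a translate of $C_\phi$. Their union is a surface $\Sigma_\phi$, and the bounded open set $E_\phi$ that it encloses is the \emph{$\phi$-bubble}.

For the Euclidean norm, Pansu \cite{P} conjectured that the bubble solves the isoperimetric problem. Ritor\'e and Rosales \cite{RR} proved this for solutions of class $\C^2$, relying on the description of the characteristic set by Cheng, Hwang, Malchiodi, and Yang \cite{CHMY}. In a recent preprint, Chen, Kao, and Lien \cite{CKL} remove the regularity assumption, for the Euclidean norm, through a second variation analysis of elliptic approximations. For general norms, the bubbles were studied by S\'anchez \cite{Sa}, by Pozuelo and Ritor\'e \cite{PR}, and by Franceschi, Monti, Righini, and Sigalotti \cite{FMRS}.

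Our purpose is to give a short proof of the main result of \cite{FMRS}. A norm is said to be of class $\C^2$ if it is so away from the origin. A set is of class $\C^2$ if it lies locally on one side of its boundary and this boundary is a $\C^2$ surface. We identify such a set with its interior.

\begin{theorem}[{\cite[Theorem~1.1]{FMRS}}]\label{thm:main}
Assume that the norms $\phi$ and $\phi^*$ are of class $\C^2$. Then every $\phi$-isoperimetric set $E\subset\HH$ of class $\C^2$ is obtained from $E_\phi$ by a dilation and a left-translation.
\end{theorem}

The proof in \cite{FMRS}, modelled on \cite{RR}, starts from the \emph{characteristic set}, where the tangent plane to $\partial E$ is horizontal. One first shows that this set consists of isolated points and $\C^1$ curves. Along the curves, one needs the one-sided limits of the horizontal normal and an improvement of the regularity to $\C^2$, which are taken from \cite{CHMY} and \cite{RR}. The curves are then classified by a computation with Jacobi fields and a conservation law for sub-Finsler geodesics. Isolated points require a separate analysis, after which the bubble is rebuilt one hemisphere at a time.

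We start instead from the \emph{equator}, the set where the tangent plane is vertical. It is compact by its definition, and it is a curve by the implicit function theorem. The leaves of the horizontal foliation of $\partial E$ that cross one of its components form a periodic family. With $C_\phi$ parametrized by area, each leaf lies over an arc of $C_\phi$ on which an \emph{affine} function does not vanish; see \eqref{eq:u}. The key point is Proposition~\ref{prop:ends}: both ends of this arc move at the same rate. The arc therefore has constant length. If it is a proper arc, the initial points of the leaves trace a horizontal curve that cannot close up. If it is the whole circle, all leaves start at one point, and the family is the whole of $\Sigma_\phi$. We never need to know what the characteristic set looks like, nor whether a given point of it is isolated.

Several ingredients have antecedents. The foliation by lifts of $\phi$-circles is in \cite{FMRS,PR}, and for the Euclidean norm in \cite{CHMY,RR}. The use of the vertical component of a Jacobi field, and the fact that leaves joining two characteristic curves have equal length, go back to \cite{RR} and, for general norms, to \cite[Section~7]{FMRS}. The differential equation and the half-period symmetry that we use to exclude proper arcs are those of \cite[Theorem~7.3]{FMRS}. Lemma~\ref{lem:blowup} is a pointwise form of the orthogonality condition of \cite{CHY,RR} and \cite[Proposition~7.5]{FMRS}. The two possible values of $j$ in \eqref{eq:A} correspond to a dichotomy found in \cite{CHMY2}. None of these results is assumed here. What we add is the parametrization from the equator and the uniform treatment of all endpoints.

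\subsection{Structure of the paper}
In Section~\ref{s:per} we fix the notation and check that $\partial E$ is compact and connected. In Section~\ref{s:fv} we draw two consequences from the first variation. In Section~\ref{s:leaves} we study the leaves through the equator, and in Section~\ref{s:proof} we prove Theorem~\ref{thm:main}. Throughout, $\phi$ and $E$ are as in that theorem and $\Sigma=\partial E$.

\section{Sub-Finsler perimeter and isoperimetric sets}\label{s:per}

\subsection{Notation}
We write $(x,y)^\perp=(-y,x)$ and $\theta=dz-\frac12(x\,dy-y\,dx)$. A tangent vector $v=(v_1,v_2,v_3)$ equals $v_1X+v_2Y+\theta(v)Z$. In particular, a curve $(\xi,z)$ is horizontal if and only if $\dot z=\frac12\xi\wedge\dot\xi$.

Let $\nu$ be the Euclidean outer unit normal to $\Sigma$, and set
\[
N=(\langle\nu,X\rangle,\langle\nu,Y\rangle),\qquad \nu_z=\langle\nu,Z\rangle,\qquad \Sigma^*=\{p\in\Sigma:N(p)\neq0\}.
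\]
The functions $N$ and $\nu_z$ are of class $\C^1$ and have no common zero. The characteristic set is $\Sigma\setminus\Sigma^*$. We use the standard formula
\begin{equation}\label{eq:repr}
\Per(E)=\int_{\partial E}\phi^*(N)\,d\cH^2 .
\end{equation}
The inequality $\le$ follows from the divergence theorem, for any set with locally Lipschitz boundary. Equality holds for any set of class $\C^1$: test with smooth approximations of $\chi\nabla\phi^*(N)$, where $\chi$ is a cut-off function supported in $\{N\ne0\}$.

\subsection{Parametrization of $\phi$-circles}
Recall that, for $w\neq0$, $\nabla\phi^*(w)$ is the only point of $C_\phi$ at which $\langle w,\cdot\rangle$ is maximal, and that the same holds with $\phi$ and $\phi^*$ exchanged \cite[Corollary~1.7.3]{Sch}. Hence $\nabla\phi:C_\phi\to C_{\phi^*}$ and $\nabla\phi^*:C_{\phi^*}\to C_\phi$ are inverse to each other.

Let $\mu:\R\to C_\phi$ be the anti-clockwise parametrization by twice the swept area, so that
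\[
\mu\wedge\dot\mu=1 .
\]
It is of class $\C^2$ and, if $M$ is its period, $\mu(s+M/2)=-\mu(s)$. The vector $n=-\dot\mu^\perp$ is normal to $C_\phi$ and $\langle n,\mu\rangle=1$, so $n=\nabla\phi(\mu)$. Thus
\begin{equation}\label{eq:n}
\phi^*(n)=1,\qquad \nabla\phi^*(n)=\mu,\qquad \langle n,v\rangle=v\wedge\dot\mu\quad\text{for } v\in\R^2 .
\end{equation}

\begin{lemma}\label{lem:morse}
For $v\ne0$, the function $s\mapsto v\wedge\mu(s)$ has exactly two critical points in each period. They are at distance $M/2$ and are nondegenerate.
\end{lemma}

\begin{proof}
The derivative is $\langle n(s),v\rangle$, and exactly two opposite points of $C_{\phi^*}$ are orthogonal to $v$. Differentiating $\nabla\phi^*(n)=\mu$ gives $\dot n\ne0$, that is, $\ddot\mu\neq0$. Differentiating $\mu\wedge\dot\mu=1$ shows that $\ddot\mu$ is parallel to $\mu$. At a critical point $v$ is parallel to $\dot\mu$, and so $v\wedge\ddot\mu\ne0$.
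\end{proof}

The helix $\Gamma(s)=(\mu(s),s/2)$ is horizontal. The horizontal lifts of translates of $\mu$ are therefore the curves $q*\Gamma$, with $q\in\HH$, and
\begin{equation}\label{eq:bubble}
\Sigma_\phi=\{\Gamma(\tau)^{-1}*\Gamma(s):\tau\in\R,\ \tau\le s\le\tau+M\}.
\end{equation}
This set is compact. The values $s=\tau$ and $s=\tau+M$ give its two \emph{poles}, the origin and $(0,0,M/2)$.

\subsection{Compactness and connectedness}
Let $C_I=\Per(E)/|E|^{3/4}$. This number is finite by minimality, and positive because no surface is everywhere horizontal. By homogeneity,
\begin{equation}\label{eq:isop}
\Per(E')\ge C_I|E'|^{3/4}\qquad\text{whenever }|E'|<\infty .
\end{equation}
The next result is standard, compare \cite{LR}. We include the proof.

\begin{proposition}\label{prop:compact}
The set $E$ is bounded and $\Sigma$ is connected.
\end{proposition}

\begin{proof}
The function $\rho=(1+|\xi|^4+z^2)^{1/4}$ is smooth and proper, and $X\rho$, $Y\rho$ are bounded. Let $m(r)=|E\cap\{\rho>r\}|$. For almost every $r>1$ the surface $\{\rho=r\}$ is transversal to $\Sigma$, and it cuts $E$ into two sets with locally Lipschitz boundary. Applying \eqref{eq:isop} and \eqref{eq:repr} to both, and using the coarea formula, we find
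\[
C_I\big(m^{3/4}+(|E|-m)^{3/4}\big)\le C_I|E|^{3/4}-Cm'
\]
for some constant $C>0$. Since $(|E|-m)^{3/4}\ge|E|^{3/4}-|E|^{-1/4}m$, we get $-Cm'\ge\frac12C_Im^{3/4}$ as soon as $m\le|E|/16$. So, for large $r$, the function $m^{1/4}$ decreases at a definite rate while it is positive. Hence $m$ eventually vanishes, and the open set $E$ is bounded.

Each of the $k$ components of $\Sigma$ encloses a bounded open set $E_i$. The function $1_E-\sum_i1_{E_i}$ vanishes at infinity and does not change parity across $\Sigma$, so $E\subset\bigcup_iE_i$. If $k\ge2$, we reach the contradiction
\[
\Per(E)=\sum_i\Per(E_i)\ge C_I\sum_i|E_i|^{3/4}>C_I|E|^{3/4}.\qedhere
\]
\end{proof}

\section{First variation of the perimeter}\label{s:fv}

After a dilation we may assume that $3\Per(E)=4|E|$. If $E_\eps$ is a family of sets with $E_0=E$, then $\Per(E_\eps)-C_I|E_\eps|^{3/4}$ is minimal at $\eps=0$. Therefore
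\begin{equation}\label{eq:fv}
\frac{d}{d\eps}\Per(E_\eps)\Big|_{\eps=0}=\frac{d}{d\eps}|E_\eps|\Big|_{\eps=0}
\end{equation}
whenever both derivatives exist.

\subsection{Noncharacteristic points}
Define the $\C^1$ function $\sigma:\Sigma^*\to\R/M\mathbb Z$ by
\[
\mu(\sigma)=\nabla\phi^*(N),\qquad\text{that is,}\qquad N=\phi^*(N)\,n(\sigma).
\]
The vector field $W=\dot\mu_1(\sigma)X+\dot\mu_2(\sigma)Y$ is of class $\C^1$ and spans the horizontal tangent line to $\Sigma^*$. Its maximal integral curves are called \emph{leaves}.

\begin{lemma}\label{lem:leaves}
Up to a shift of the parameter, each leaf is a curve $s\mapsto q*\Gamma(s)$ along which $\sigma=s$. It is defined on a bounded interval, and its two endpoints are characteristic points of $\Sigma$.
\end{lemma}

\begin{proof}
In a small ball $B$ centered at a point of $\Sigma^*$, write $E=\{g<0\}$ with $g\in\C^2(B)$ and $(Xg,Yg)\ne0$. Then $\eta=\nabla\phi^*(Xg,Yg)$ is a $\C^1$ map from $B$ to $C_\phi$ that extends $\mu(\sigma)$. Let $E_\eps$ be the image of $E$ under the flow of $U\in\C_c^\infty(B;\R^3)$. By \eqref{eq:repr} and the area formula, $\Per(E_\eps)$ is differentiable at $\eps=0$. We have $\langle\eta,w\rangle\le\phi^*(w)$ for all $w$, with equality on $\Sigma$ for $w=N$. So the divergence theorem gives
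\[
\Per(E_\eps)-\Per(E)\ge\int_B(1_{E_\eps}-1_E)(X\eta_1+Y\eta_2)\,dp .
\]
Both sides vanish at $\eps=0$, hence they have the same derivative there. By \eqref{eq:fv},
\[
\int_\Sigma\langle U,\nu\rangle\,d\cH^2=\int_\Sigma(X\eta_1+Y\eta_2)\langle U,\nu\rangle\,d\cH^2 .
\]
Since $U$ is arbitrary, at each point of $\Sigma\cap B$ the linear map $v\mapsto(v_1X+v_2Y)\eta$ of $\R^2$ has trace $1$. Its range lies in the tangent line $\R\dot\mu(\sigma)$ to $C_\phi$, so it is the identity on this line. In other words $W\eta=\dot\mu(\sigma)$, that is, $W\sigma=1$.

We can thus parametrize a leaf so that $\sigma=s$. Its projection then has velocity $\dot\mu(s)$, so the leaf is an arc of some $q*\Gamma$. This helix is unbounded in both directions and $\Sigma$ is compact, so the arc is bounded. Its endpoints lie in $\Sigma$, and by maximality they do not lie in $\Sigma^*$.
\end{proof}

\subsection{Characteristic points}
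Near a characteristic point $(\xi_0,z_0)$ we have $\nu_z\ne0$, so $\Sigma$ is the graph $z=f(\xi)$ of a $\C^2$ function. On this graph
\begin{equation}\label{eq:F}
N=-\nu_zF,\qquad\text{where}\quad F(\xi)=\nabla f(\xi)-\tfrac12\xi^\perp,
\end{equation}
and the perimeter measure is $\phi^*(F)\,d\xi$. We denote by $JF$ the Jacobian matrix of $F$.

\begin{lemma}\label{lem:blowup}
If the range of $A=JF(\xi_0)$ is the line $\R n(s)$, then $\ker A=\R\mu(s)$.
\end{lemma}

\begin{proof}
The matrix $JF$ is nowhere symmetric, hence nowhere zero. So $\{F=0\}$ is locally contained in a $\C^1$ curve and has measure zero. Replace $f$ by $f+\eps\varphi$, where $\varphi$ is a test function supported near $\xi_0$. By dominated convergence and \eqref{eq:fv},
\[
\int\langle\nabla\phi^*(F),\nabla\varphi\rangle\,d\xi=\pm\int\varphi\,d\xi .
\]
For $\varphi(\xi)=\psi((\xi-\xi_0)/r)$, with $\psi\in\C_c^\infty(\R^2)$ and $r>0$ small, this reads
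\[
\int\big\langle\nabla\phi^*(F(\xi_0+rv)),\nabla\psi(v)\big\rangle\,dv=\pm r\int\psi\,dv .
\]
Write $Av=\langle b,v\rangle n(s)$ with $b\ne0$, and let $r\to0$. We have $F(\xi_0+rv)/r\to Av$, and $\nabla\phi^*$ is bounded, odd, and positively $0$-homogeneous. By \eqref{eq:n} we obtain
\[
\int\operatorname{sgn}\langle b,v\rangle\,\langle\mu(s),\nabla\psi(v)\rangle\,dv=0 .
\]
Thus $\operatorname{sgn}\langle b,\cdot\rangle$ is constant in the direction $\mu(s)$, which means that $\langle b,\mu(s)\rangle=0$.
\end{proof}

\section{Leaves through the equator}\label{s:leaves}

\subsection{Families of leaves}
Let $t\mapsto p(t)\in\Sigma^*$ be a $\C^1$ curve, defined on an open interval and transversal to $W$. Choose a real valued $\C^1$ lift $s_0(t)$ of $\sigma(p(t))$, and set
\[
q(t)=(c(t),\zeta(t))=p(t)*\Gamma(s_0(t))^{-1},\qquad \gamma(t,s)=q(t)*\Gamma(s),\quad s\in\R .
\]
By Lemma~\ref{lem:leaves}, the leaf through $p(t)$ is the restriction of $\gamma(t,\cdot)$ to a bounded interval $(s_-(t),s_+(t))$ containing $s_0(t)$. The set
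\[
\Omega=\{(t,s):s_-(t)<s<s_+(t)\}
\]
is open, because so is the domain of the flow of $W$.

In coordinates, $\gamma=(c+\mu,\ \zeta+\frac s2+\frac12c\wedge\mu)$. Hence the vertical component $u=\theta(\gamma_t)$ of $\gamma_t=\partial\gamma/\partial t$ is an affine function of $\mu(s)$:
\begin{equation}\label{eq:u}
u(t,s)=a(t)+\dot c(t)\wedge\mu(s),\qquad\text{where}\quad a=\dot\zeta-\tfrac12c\wedge\dot c .
\end{equation}
On $\Omega$ the vector $\gamma_t$ is tangent to $\Sigma$, that is, $\langle N,\dot c\rangle+\nu_zu=0$. Since $N=\phi^*(N)n(s)$ and $\langle n,\dot c\rangle=u_s$ by \eqref{eq:n}, this becomes
\begin{equation}\label{eq:tangency}
\phi^*(N)\,u_s+\nu_z\,u=0\qquad\text{on }\Omega .
\end{equation}

\begin{lemma}\label{lem:u}
We have $u\ne0$ on $\Omega$, $u(t,s_\pm(t))=0$, and $\dot c(t)\neq0$ for all $t$. Moreover, $\gamma(\Omega)$ is open in $\Sigma$.
\end{lemma}

\begin{proof}
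By transversality, $u(t,s_0)=\theta(\dot p)\ne0$. As \eqref{eq:tangency} is a linear differential equation for $u(t,\cdot)$, it follows that $u\ne0$ on $\Omega$. At $s=s_\pm$ we have $N=0$ and $\nu_z\neq0$, so \eqref{eq:tangency} gives $u=0$ in the limit. Thus $u(t,\cdot)$ is not constant, and $\dot c\ne0$. Finally, on $\Omega$ the vector $\gamma_s=W$ is horizontal and $\gamma_t$ is not, so $\gamma:\Omega\to\Sigma$ is a local diffeomorphism.
\end{proof}

\subsection{The equator}
We call $\cV=\{p\in\Sigma:\nu_z(p)=0\}$ the \emph{equator} of $\Sigma$.

\begin{lemma}\label{lem:equator}
The equator is a nonempty union of closed $\C^1$ curves in $\Sigma^*$, transversal to $W$.
\end{lemma}

\begin{proof}
The set $\cV$ is compact, lies in $\Sigma^*$, and contains the points of $\Sigma$ where $x$ is maximal. Through a point of $\cV$ draw any short curve transversal to $W$, and consider the associated function $u$. By \eqref{eq:tangency} we have $\nu_z=-\phi^*(N)u_s/u$. So, at the given point, $u_s=0$ and
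\[
W\nu_z=-\phi^*(N)\,u_{ss}/u,
\]
which is not zero by Lemma~\ref{lem:morse}. The implicit function theorem concludes the proof.
\end{proof}

From now on, $p:\R\to\cV$ is a periodic regular parametrization of a component of $\cV$. We denote the endpoints of the leaf through $p(t)$ by
\[
p_\pm(t)=(\xi_\pm(t),z_\pm(t))=\gamma(t,s_\pm(t)),\qquad\text{so that}\quad \xi_\pm=c+\mu(s_\pm).
\]
The points $p_\pm(t)$, and the numbers $s_\pm(t)$ modulo $M$, depend only on $p(t)$. They are therefore periodic in $t$.

By \eqref{eq:tangency}, $s_0(t)$ is now a critical point of $u(t,\cdot)$. By Lemma~\ref{lem:morse}, this function is strictly monotone on $[s_0-M/2,s_0]$ and on $[s_0,s_0+M/2]$, and it takes all of its values on each of these intervals. Lemma~\ref{lem:u} then shows that $s_-$ is its only zero in the first interval and $s_+$ is its only zero in the second. Since $u$ and $s_0$ are continuous, it follows that $s_\pm$ are continuous. Moreover,
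\begin{equation}\label{eq:range}
s_0-M/2\le s_-<s_0<s_+\le s_0+M/2 .
\end{equation}

\subsection{Motion of the endpoints}
We come to the main step.

\begin{proposition}\label{prop:ends}
The functions $s_\pm$ are of class $\C^1$, and
\begin{equation}\label{eq:ends}
\dot s_\pm=\dot c\wedge\mu(s_\pm)=-a,\qquad \dot\xi_\pm=u_s(t,s_\pm)\,\mu(s_\pm).
\end{equation}
In particular, $s_+-s_-$ is constant.
\end{proposition}

\begin{proof}
Fix $t_0$ and one of the two signs, and let $\bar s=s_\pm(t_0)$. Write $\Sigma$ as a graph near $p_\pm(t_0)$, with $F$ as in \eqref{eq:F}, and let $A=JF(\xi_\pm(t_0))$. For $(t_0,s)\in\Omega$ with $s$ close to $\bar s$, formulas \eqref{eq:F} and \eqref{eq:tangency} give
\[
F(c(t_0)+\mu(s))=-\frac{\phi^*(N)}{\nu_z}\,n(s)=\frac{u}{u_s}(t_0,s)\,n(s).
\]
By Lemma~\ref{lem:morse}, the zero of $u(t_0,\cdot)$ at $\bar s$ has order $j\in\{1,2\}$. Hence $u/u_s=(s-\bar s)/j+o(s-\bar s)$, and
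\begin{equation}\label{eq:A}
A\dot\mu(\bar s)=\frac1j\,n(\bar s).
\end{equation}
So the $\C^1$ function $(t,s)\mapsto\langle F(c(t)+\mu(s)),\mu(\bar s)\rangle$ has $s$-derivative $1/j\ne0$ at $(t_0,\bar s)$. For $t$ near $t_0$ it vanishes on the graph of the continuous function $s_\pm$, because $p_\pm(t)$ is characteristic. By the implicit function theorem, $s_\pm$ is of class $\C^1$.

Differentiating $F(\xi_\pm(t))=0$, we get $\dot\xi_\pm(t_0)\in\ker A$. If $A$ is not invertible, its range is $\R n(\bar s)$ by \eqref{eq:A}, and Lemma~\ref{lem:blowup} applies. In every case $\ker A\subset\R\mu(\bar s)$. Hence at $t_0$ we have
\[
\dot\xi_\pm=\dot c+\dot s_\pm\,\dot\mu(\bar s)=w\,\mu(\bar s)\qquad\text{for some }w\in\R .
\]
Taking the wedge product with $\mu(\bar s)$ gives $\dot s_\pm=\dot c\wedge\mu(\bar s)$, which equals $-a$ because $u(t_0,\bar s)=0$. Taking it with $\dot\mu(\bar s)$ gives $w=\dot c\wedge\dot\mu(\bar s)=u_s(t_0,\bar s)$.
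\end{proof}

\section{Classification of $\phi$-isoperimetric sets}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\tau=s_-$ and $L=s_+-s_-$. By Proposition~\ref{prop:ends} and \eqref{eq:range}, $L$ is a constant in $(0,M]$. The curve $p_-$ is periodic and of class $\C^1$. It is also horizontal, because it consists of characteristic points of $\Sigma$. The function $\dot\tau$ is periodic, so $\tau$ is a diffeomorphism of $\R$ whenever $\dot\tau$ has no zeros.

\smallskip
\emph{Step 1: $L=M$.} Assume that $L<M$. The affine function in \eqref{eq:u} vanishes at the two distinct points $\mu(\tau)$ and $\mu(\tau+L)$. Hence
\[
\dot c=\lambda\,\big(\mu(\tau+L)-\mu(\tau)\big)
\]
for a continuous function $\lambda=\lambda(t)$ without zeros. Then \eqref{eq:ends} becomes
\[
\dot\tau=\lambda\,\alpha(\tau),\qquad \dot\xi_-=\lambda\,\beta(\tau)\,\mu(\tau),
\]
where
\[
\alpha(s)=\mu(s+L)\wedge\mu(s),\qquad \beta(s)=\langle n(s),\mu(s+L)\rangle-1 .
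\]
Both functions are $M/2$-periodic. Also $\beta<0$, since $\mu(s)$ is the only maximum point of $\langle n(s),\cdot\rangle$ on $C_\phi$.

If $L=M/2$, then $\alpha=0$ and $\tau$ is constant. So $\xi_-$ moves along a line without stopping, and it cannot be periodic.

If $L\ne M/2$, then $\alpha$ has no zeros, and we can use $\tau$ as the parameter of $p_-$. We obtain $\xi_-'(\tau)=\kappa(\tau)\mu(\tau)$, where $\kappa=\beta/\alpha$ is $M/2$-periodic and has a strict constant sign. It follows that $\xi_-(\tau)+\xi_-(\tau-M/2)$ is constant, and after a left-translation it is zero. Then $2\xi_-(\tau)=\int_{\tau-M/2}^\tau\kappa\mu\,ds$ and, since $p_-$ is horizontal,
\[
z_-'(\tau)=\frac12\,\xi_-(\tau)\wedge\xi_-'(\tau)=\frac14\int_{\tau-M/2}^{\tau}\kappa(s)\kappa(\tau)\,\mu(s)\wedge\mu(\tau)\,ds>0 .
\]
This again contradicts the periodicity of $p_-$.

\smallskip
\emph{Step 2: $\Sigma=\Sigma_\phi$, up to a left-translation.} Since $L=M$, \eqref{eq:range} gives $\tau=s_0-M/2$, which is a critical point of $u(t,\cdot)$. So $\dot\xi_-=0$ by \eqref{eq:ends}, and the horizontal curve $p_-$ is constant. After a left-translation, $p_-=0$. This means that
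\[
q(t)=\Gamma(\tau(t))^{-1},\qquad\text{and in particular}\quad c=-\mu(\tau).
\]
As $\dot c\neq0$, the function $\dot\tau$ has no zeros, and $\tau$ takes all real values. Comparing with \eqref{eq:bubble}, we see that $\Sigma_\phi\subset\Sigma$ and that $\gamma(\Omega)=\Sigma_\phi\setminus P$, where $P$ is the set of the two poles. Now $\gamma(\Omega)$ is open in $\Sigma\setminus P$ by Lemma~\ref{lem:u}, and it is closed there because $\Sigma_\phi$ is compact. By Proposition~\ref{prop:compact}, $\Sigma$ is a connected surface, so $\Sigma\setminus P$ is connected as well. Therefore $\Sigma=\Sigma_\phi$ and, $E$ being bounded, $E=E_\phi$.
\end{proof}

\begin{remark}
Minimality was used only in Proposition~\ref{prop:compact} and in \eqref{eq:fv}. So the same proof classifies the bounded $\C^2$ sets with connected boundary that are stationary for the quotient $\Per(E)/|E|^{3/4}$. Compactness is essential to the method, which does not recover the results of \cite{FMRS,RR} on complete noncompact surfaces.
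\end{remark}

\end{document}
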